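\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Surface spontaneous parametric down-conversion at arbitrary gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon-pair emission from the faces and domain walls of a poled
$\chi^{(2)}$ crystal is treated to all orders in a cw travelling pump,
with no envelope approximation. For normal dispersion, the largest
emission that $N$ domains can give is found in closed form. The formula
bounds every choice of domain lengths, in all four combinations of signal
and idler directions at once, and periodic poling approaches it for all
but countably many pump strengths. It depends on the number of surfaces
and not on the crystal length. It diverges before any wave begins to grow
inside a domain. For degenerate pairs, many domains and index-matched
faces, this happens at a parametric gain close to $2\ln(k_p/\Delta k)$.
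\end{abstract}

\maketitle

A boundary of a nonlinear dielectric radiates because the wave driven by
the nonlinear polarization cannot by itself keep the electric and magnetic
fields continuous. Bloembergen and Pershan established this for harmonic
generation \cite{Bloembergen1962}. Pe\v{r}ina Jr., Luk\v{s}, Haderka, and
Scalora carried the idea over to spontaneous parametric down-conversion
(SPDC) \cite{Perina2009,Perina2009b}. Working to first order in the pump,
they multiplied the usual two-photon amplitude by a surface factor
$1+\Delta k/k_m$, where $\Delta k$ is the phase mismatch and $k_m$ the
signal or idler wave number. They concluded that surfaces matter in
layered and poled media. The coupling of signal and idler at an interface
was examined further in Ref.~\cite{Luks2012} and built into a numerical
theory of layered media in Ref.~\cite{Javurek2016}.

At low gain, SPDC near boundaries is now well described by Green functions
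\cite{Poddubny2016,Santos2024}. Closed first-order amplitudes are
available even for poled stacks with a reflected and absorbed pump
\cite{Alessandrini2026}. At high gain there are envelope theories of poled
crystals and etalons \cite{Stepwise2003,Kitaeva2004,Sorensen2025}, and a
general formalism whose equations are solved numerically for a given
structure \cite{Krstic2023}. These works do not determine how much light a
given number of surfaces can emit at arbitrary gain. The closest results
concern two coupled waves, for which the squeezing parameters of
successive jumps at best add \cite{Janszky1992,Boonserm2012}. A surface,
however, couples four waves. The backward ones provide feedback, and the
addition law fails. Here we solve the four-wave problem for a poled
crystal. The result is given in Eqs.~(\ref{bound}) and (\ref{main}); to
our knowledge it is new.

We begin with the wave equations and their first-order limit. Next we
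write the transfer matrix of a poled crystal as a product of exact surface
matrices. We show that the relevant scattering amplitudes of all surfaces
are positive, which gives the bound and its sharpness. We then evaluate
the bound and apply it to a single slab and to a crystal with many
domains.

Consider lossless media and fields polarized along $x$ that propagate
along $z$. The pump $E_p(z)$ is classical, undepleted, and monochromatic
with frequency $\omega_s+\omega_i$. Let $u$ and $v$ be the spectral
operators $\hat E_s^{(+)}/\omega_s$ and $\hat E_i^{(-)}/\omega_i$, up to a
common constant. Maxwell's equations for these two frequencies read
\begin{equation}
 u''+k_s^2u+\Gamma v=0,\qquad v''+k_i^2v+\Gamma^*u=0,\qquad
 \Gamma(z)=4\omega_s\omega_i\,d_{\rm eff}(z)E_p(z)/c^2 .
 \label{wave}
\end{equation}
Continuity of the electric and magnetic fields means continuity of
$u,v,u',v'$. Outside the crystal $\Gamma=0$ and the wave numbers are
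$h_s,h_i$. We label directions by $\alpha,\beta=F,B$, counted as $+1,-1$
in formulas, and define at every $z$
\begin{equation}
 \hat a_{s_\alpha}=\frac{h_su-i\alpha u'}{2\sqrt{h_s}},\qquad
 \hat a^\dagger_{i_\alpha}=e^{ik_pz}\,\frac{h_iv+i\alpha v'}{2\sqrt{h_i}},
 \label{amp}
\end{equation}
where $k_p$ is the pump wave number in the crystal. Outside the crystal
these are the flux-normalized photon operators. We order them as
$(s_F,s_B,i_F,i_B)$ and use the matrices
\begin{equation}
 \sigma={\rm diag}(1,1,-1,-1),\qquad \tau={\rm diag}(1,-1,1,-1),\qquad
 \eta=\sigma\tau .
\end{equation}

Let $T$ be the transfer matrix from left to right. Its $2\times2$ blocks
are denoted by direction ($T_{FB}$, etc.) or by field ($T_{si}$, etc.). If
$T_{BB}$ is invertible, the outgoing waves follow from the incoming ones
through a scattering matrix $S$ with the blocks
\begin{equation}
 t_B=T_{BB}^{-1},\quad r_L=-t_BT_{BF},\quad r_R=T_{FB}t_B,\quad
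 t_F=T_{FF}+T_{FB}r_L=[(T^{-1})_{FF}]^{-1}.
 \label{blocks}
\end{equation}
Here $t_F,t_B$ are transmissions, and $r_L,r_R$ are reflections on the
left and right sides. For c-number solutions, Eqs.~(\ref{wave}) conserve
the flux ${\rm Im}(u^*u'+v^*v')$, which is the quadratic form with matrix
$\eta$ in the amplitudes (\ref{amp}). Collecting the outgoing terms on one
side of this conservation law gives $S^\dagger\sigma S=\sigma$. Hence
$S\sigma S^\dagger=\sigma$, and $S$ preserves all commutators at any gain.

Let $V_{\alpha\beta}$ be the coefficient of the incoming
$\hat a^\dagger_{i_\beta}$ in the outgoing $\hat a_{s_\alpha}$. For vacuum
input, signal photons leave in direction $\alpha$ at the rate
\begin{equation}
 n_\alpha\,\frac{d\omega_s}{2\pi},\qquad
 n_\alpha=|V_{\alpha F}|^2+|V_{\alpha B}|^2 .
\end{equation}
The singular values of $V$ are the hyperbolic sines of the two squeezing
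parameters.

For an index-matched crystal, $h_m=k_m$, the Green function
$ie^{ik_s|z-z'|}/(2k_s)$ gives to first order
\begin{equation}
 |V_{\alpha\beta}|=\frac{1}{2\sqrt{k_sk_i}}
 \left|\int dz\,\Gamma(z)e^{-i(\alpha k_s+\beta k_i)z}\right| .
 \label{born}
\end{equation}
This is the ordinary overlap integral, in agreement with
Ref.~\cite{Poddubny2016}, and it already satisfies the boundary
conditions. The exact driven wave is smaller than its envelope
approximation by the factor $1+\Delta k/(2k_s)$, and the projection
(\ref{amp}) restores exactly this factor. Equations (\ref{wave}) therefore
do not support the extra factors of Ref.~\cite{Perina2009}. Those factors
would also give the outgoing fields a commutator
$[\hat a_s,\hat a_i]\propto\Delta k\,(1/k_i-1/k_s)$. The surfaces do
control the emission, in the following sense.

From now on the crystal consists of $N$ domains of arbitrary lengths
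$l_1,\dots,l_N$, with alternating signs of nonlinearity. We assume
\begin{equation}
 \Gamma(z)=\pm g\,e^{ik_pz},\quad g>0,\qquad
 \Delta k=k_p-k_s-k_i>0,\qquad 0<h_m\le k_m\quad(m=s,i).
 \label{model}
\end{equation}
Thus the pump is not reflected, whereas the faces may reflect the signal
and idler with any amplitudes $(k_m-h_m)/(k_m+h_m)\in[0,1)$. The condition
on $\Delta k$ holds for normal dispersion, as in the LiNbO$_3$ example of
Ref.~\cite{Perina2009}.

A positive domain supports the eigenwaves $u=u_je^{iq_jz}$,
$v=v_je^{-ip_jz}$, where $p=k_p-q$ and $q_j$ solves
\begin{equation}
 P(q)\equiv(q^2-k_s^2)(p^2-k_i^2)=g^2 .
\end{equation}
They are the all-order form of the free and driven waves of
Ref.~\cite{Bloembergen1962}. The zeros of $P$ are
$-k_s<k_s<k_p-k_i<k_p+k_i$. Between the middle two, $P$ has a single
nondegenerate maximum, whose value we call $g_c^2$. For $g<g_c$ all four
roots are real, so no eigenwave grows. We number them so that
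$q_2<-k_s$, $k_s<q_1<q_3<k_p-k_i$, and $q_4>k_p+k_i$. As $g\to0$, waves
$1,2,3,4$ become $s_F,s_B,i_F,i_B$, and we use the same block labels for
them. The sign of $P'(q_j)$ is $\eta_j$, and $\sum_jq_j=2k_p$. We choose
$u_j,v_j>0$ with
\begin{equation}
 u_j^2=\frac{2(p_j^2-k_i^2)}{|P'(q_j)|},\qquad
 v_j^2=\frac{2(q_j^2-k_s^2)}{|P'(q_j)|},\qquad\text{so that}\qquad
 \eta_ju_jv_j=\frac{2g}{P'(q_j)} .
 \label{norm}
\end{equation}
Then
\begin{equation}
 (q_j+q_l)u_ju_l-(p_j+p_l)v_jv_l=2\eta_j\delta_{jl}.
 \label{orth}
\end{equation}
For $j=l$ this follows from the form of $P'$. For $j\ne l$ the left side
multiplies an oscillating term in the conserved flux and must vanish.

We need two sets of inequalities. Since $p_2>p_1>k_i$ and $P(q_1)=P(q_2)$,
we have $|q_2|<q_1$. In the same way $q_4>q_3>k_s$ gives $|p_4|<p_3$. Thus
\begin{equation}
 k_s<-q_2<q_1<q_3<q_4,\qquad k_i<-p_4<p_3<p_1<p_2 .
 \label{order}
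\end{equation}
For $(j,l)=(1,3)$ and $(2,4)$ define $\lambda_{jl}>0$ by
\begin{equation}
 \lambda_{jl}^2=\frac{v_ju_l}{u_jv_l}
 =\frac{q_j^2-k_s^2}{q_l^2-k_s^2}=\frac{p_l^2-k_i^2}{p_j^2-k_i^2}.
 \qquad\text{Then}\qquad
 \lambda_{jl}<\frac{|q_j|}{q_l},\quad \lambda_{jl}<\frac{|p_l|}{p_j}.
 \label{ratio}
\end{equation}

Inserting the eigenwaves into Eq.~(\ref{amp}) gives the exact Fresnel
relations of a nonlinear face. The matrix $M$ that converts eigenwave
amplitudes into photon amplitudes has the elements
\begin{equation}
 M_{s_\alpha j}=\frac{(h_s+\alpha q_j)u_j}{2\sqrt{h_s}},\qquad
 M_{i_\alpha j}=\frac{(h_i+\alpha p_j)v_j}{2\sqrt{h_i}} .
 \label{M}
\end{equation}
Equation (\ref{orth}) says that $M^T\eta M=\eta$. Put
\begin{equation}
 \tilde M=\sigma M^{-1}\sigma=\tau M^T\tau,\qquad W=\tilde MM,\qquad
 \Phi_n=\sigma\,{\rm diag}(e^{iq_jl_n}).
\end{equation}
Reversing $\Gamma$ is equivalent to reversing $v$. A positive domain
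therefore has the transfer matrix $M\Phi_n\tilde M\sigma$, and a negative
one has $\sigma M\Phi_n\tilde M$. Up to factors $\sigma$ at the two ends,
which do not change $|V_{\alpha\beta}|$,
\begin{equation}
 T=M\,\Phi_N\,W\,\Phi_{N-1}\cdots W\,\Phi_1\,\tilde M .
 \label{chain}
\end{equation}
In this basis the volume contributes only phases. All pairs are created at
the entrance face $\tilde M$, the walls $W$, and the exit face $M$.

We now determine the signs of the amplitudes (\ref{blocks}) for each
surface. A matrix is called positive if all its elements are positive. We
use repeatedly that a $2\times2$ matrix with positive diagonal elements,
negative off-diagonal elements, and positive determinant has a positive
inverse.

At the exit face, Eq.~(\ref{order}) and $h_m\le k_m$ show that $M_{FF}$
and $-M_{BF}$ are positive. They also show that $M_{BB}$ has positive
diagonal and negative off-diagonal elements. The block
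$(M^{-1})_{FF}=(\eta M^T\eta)_{FF}$ has the same sign pattern as $M_{BB}$
and the same determinant as $M_{FF}$. Up to positive factors,
\begin{align}
 \det M_{FF}&\propto(h_s+q_1)(h_i+p_3)-(h_s+q_3)(h_i+p_1)\lambda_{13}^2,
 \nonumber\\
 \det M_{BB}&\propto(h_s+|q_2|)(h_i+|p_4|)-(q_4-h_s)(p_2-h_i)\lambda_{24}^2 .
\end{align}
Both are positive, because $\lambda_{jl}^2<|q_jp_l|/(q_lp_j)$ by
Eq.~(\ref{ratio}). Hence $t_B$, $r_L$, and $t_F$ are positive. The two
elements of the external reflection that convert one field into the other
are also positive:
\begin{equation}
 (r_R)_{si}=\frac{(q_4-q_2)u_2u_4}{2\det M_{BB}},\qquad
 (r_R)_{is}=\frac{(q_4-q_2)v_2v_4}{2\det M_{BB}} .
\end{equation}
Its diagonal elements never enter $V$. By Eq.~(\ref{blocks}), the blocks
$t_F,t_B,r_L,r_R$ of $\tilde M=\tau M^T\tau$ are the transposes of the
blocks $t_F,t_B,r_R,r_L$ of $M$. The same conclusions thus hold at the
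entrance face.

At a wall, Eq.~(\ref{M}) gives
\begin{equation}
 (\tau W)_{jl}=\tfrac12(q_j+q_l)u_ju_l+\tfrac12(p_j+p_l)v_jv_l .
\end{equation}
By Eq.~(\ref{order}), $W_{FF}$, $W_{FB}$, and $-W_{BF}$ are positive. All
four blocks (\ref{blocks}) are then positive if $W_{BB}^{-1}$ is. Write
$x=-q_2$, $y=-p_4$, $\lambda=\lambda_{24}$, $\xi=p_2+p_4=k_p+x-y$, and
$\zeta=q_2+q_4=k_p+y-x$. Equation (\ref{orth}) gives
$\zeta u_2u_4=\xi v_2v_4$. Dividing the first row and column of $W_{BB}$
by $u_2$, and the second row and column by $v_4$, we obtain
\begin{equation}
 \begin{pmatrix}
 x-(k_p+x)\lambda^2\zeta/\xi & -\lambda\sqrt{\xi\zeta}\\
 -\lambda\sqrt{\xi\zeta} & y-(k_p+y)\lambda^2\xi/\zeta
 \end{pmatrix}.
 \label{WBB}
\end{equation}
By the symmetry between signal and idler we may take $x\le y$. Since
$\xi=q_1+q_3>2x$, we have $x+y<k_p$. Therefore
$\xi y-\zeta x=(y-x)(k_p-x-y)\ge0$, and so $1\le\zeta/\xi\le y/x$.
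Equation (\ref{ratio}) gives $\lambda<x/(k_p+y)$. Both diagonal elements
of (\ref{WBB}) thus exceed
\[
 x-\frac{xy}{k_p+y}=\frac{xk_p}{k_p+y}.
\]
The off-diagonal element is smaller than this in modulus, because
$\xi\zeta\le k_p^2$. Hence $W_{BB}^{-1}$ is positive, and so are all
sixteen scattering amplitudes of a wall.

These signs allow us to compare different crystals. Let $w$ collect the
$4N$ amplitudes that leave the surfaces of the chain (\ref{chain}) into
the domains. Then
\begin{equation}
 w=R\,\Theta w+R_{\rm in}{\bf a}_{\rm in},\qquad
 {\bf a}_{\rm out}=R_{\rm out}\Theta w+R_0{\bf a}_{\rm in}.
\end{equation}
The lengths enter only through the diagonal unitary matrix $\Theta$, which
contains the elements of $\Phi_n$ for forward waves and their inverses for
backward waves. The matrices $R$, $R_{\rm in}$, $R_{\rm out}$, and
$(R_0)_{si}$ have nonnegative elements. The choice $\Theta=1$ corresponds
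to the transfer matrix $Z^N$, where $Z=M\tilde M$. Let $V^{\max}$ be the
matrix $V$ that belongs to $Z^N$, and put
\begin{equation}
 D_N(g)=\det\,(Z^N)_{BB}.
\end{equation}
Let $g_N$ be the smallest zero of $D_N$ in $(0,g_c)$. Its existence is
shown below.

The spectral radius of $R$ is less than one for $g<g_N$. Indeed, as
$g\to0$ the walls become transparent and $R$ describes a passive etalon
with mirror amplitudes below one, so the radius starts below one. It is
continuous in $g$. By the Perron--Frobenius theorem, the spectral radius
of a nonnegative matrix is one of its eigenvalues \cite{Horn}. If it
reached one, there would be a nonzero solution with $\Theta=1$ and no
incoming waves, and this requires $D_N=0$.

For $g<g_N$ the series
\[
 V=\Bigl[R_0+R_{\rm out}\Theta\sum_{n\ge0}(R\Theta)^nR_{\rm in}\Bigr]_{si}
\]
therefore converges absolutely for every $\Theta$. Each of its terms is
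bounded in modulus, element by element, by its value at $\Theta=1$.
Consequently
\begin{equation}
 |V_{\alpha\beta}(l_1,\dots,l_N)|\le V^{\max}_{\alpha\beta}
 \qquad\text{for all } l_1,\dots,l_N,\ \text{all }\alpha,\beta,
 \text{ and } 0<g<g_N .
 \label{bound}
\end{equation}

To see that this bound is sharp, take all lengths equal to $l$. A common
phase of the elements of $\Phi_n$ does not change $|V_{\alpha\beta}|$. It
thus suffices to bring $(q_j-q_1)l$, $j=2,3,4$, arbitrarily close to
$0,\pi,\pi$ modulo $2\pi$. By Kronecker's theorem \cite{Levitan}, target
phases can be approached with $l>0$ if they satisfy, modulo $2\pi$, every
integer relation satisfied by the frequencies. Here we need $\nu_3+\nu_4$
to be even whenever integers $\nu_j$ obey $\sum_j\nu_j=0$ and
$\sum_j\nu_jq_j=0$.

The roots are analytic in $g$ on $(0,g_c)$. Outside a countable set of
values of $g$, any such relation therefore holds identically in $g$. As
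$g\to g_c$, the derivatives $dq_j/dg=2g/P'(q_j)$ for $j=1,3$ diverge with
ratio tending to $-1$, while those for $j=2,4$ stay bounded. Hence
$\nu_1=\nu_3$. Using $\sum_jq_j=2k_p$, we find that
$(\nu_2-\nu_1)q_2+(\nu_4-\nu_1)q_4$ is constant. The roots $q_2$ and $q_4$
remain analytic for all $g>0$ and behave as $-\sqrt g$ and $\sqrt g$ for
large $g$, so $\nu_2=\nu_4$. It follows that $\nu_3+\nu_4=0$. Periodic
poling thus approaches all four bounds (\ref{bound}) simultaneously.

It remains to evaluate $Z^N$. Let $\sigma_x,\sigma_z$ be Pauli matrices
and $\epsilon=\sigma_z\sigma_x$. With the first factor acting on $(s,i)$
and the second on $(F,B)$, define
\begin{equation}
 I_+=\sigma_x\otimes\sigma_z,\quad J_+=\sigma_x\otimes\epsilon,\qquad
 I_-=\sigma_x\otimes1,\quad J_-=\epsilon\otimes\sigma_x .
\end{equation}
They satisfy $I_\pm^2=1$, $J_\pm^2=-1$, and $I_\pm J_\pm=-J_\pm I_\pm$.
Matrices with opposite subscripts commute, and all four anticommute with
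$\sigma$. The six matrices $I_\pm,J_\pm,I_\pm J_\pm$ span the Lie algebra
of the real group that preserves $\eta$. This is the standard splitting
$so(2,2)=sl(2,\mathbb R)\oplus sl(2,\mathbb R)$.

The matrix $M$ deforms continuously to the identity as $g\to0$ and
$h_m\to k_m$. It therefore factorizes as $M=m_+m_-$, with $m_\pm$ in the
two commuting copies of $SL(2,\mathbb R)$. Then $Z=z_+z_-$ with
$z_\pm=m_\pm\sigma m_\pm^{-1}\sigma$. The identity
$\sigma z_\pm\sigma=z_\pm^{-1}$ excludes a term in $I_\pm J_\pm$, so
\begin{equation}
 z_\pm=c_\pm+a_\pm I_\pm+b_\pm J_\pm,\qquad c_\pm^2-a_\pm^2+b_\pm^2=1 .
\end{equation}
Since $z_\pm+z_\pm^{-1}=2c_\pm$, the powers are
$z_\pm^N={\cal C}_\pm+{\cal A}_\pm I_\pm+{\cal B}_\pm J_\pm$, where
\begin{equation}
 {\cal C}_\pm={\sf T}_N(c_\pm),\qquad
 {\cal A}_\pm=a_\pm{\sf U}_{N-1}(c_\pm),\qquad
 {\cal B}_\pm=b_\pm{\sf U}_{N-1}(c_\pm),
 \label{cheb}
\end{equation}
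and ${\sf T}_N,{\sf U}_{N-1}$ are Chebyshev polynomials of the first and
second kind. Multiplication gives
\begin{align}
 (Z^N)_{ss}&=\begin{pmatrix}
 {\cal C}_+{\cal C}_-+{\cal A}_+{\cal A}_--{\cal B}_+{\cal B}_- &
 {\cal B}_+{\cal A}_--{\cal A}_+{\cal B}_-\\
 {\cal A}_+{\cal B}_--{\cal B}_+{\cal A}_- &
 {\cal C}_+{\cal C}_--{\cal A}_+{\cal A}_-+{\cal B}_+{\cal B}_-
 \end{pmatrix},\nonumber\\
 (Z^N)_{si}&=\begin{pmatrix}
 {\cal C}_+{\cal A}_-+{\cal C}_-{\cal A}_+ &
 {\cal C}_+{\cal B}_-+{\cal C}_-{\cal B}_+\\
 {\cal C}_+{\cal B}_--{\cal C}_-{\cal B}_+ &
 {\cal C}_+{\cal A}_--{\cal C}_-{\cal A}_+
 \end{pmatrix}.
 \label{ZN}
\end{align}
The blocks $ii$ and $is$ follow from $ss$ and $si$, respectively, by
${\cal B}_-\to-{\cal B}_-$.

The six constants are fixed by the case $N=1$. Let $M_{ss}$ and $M_{is}$
be the signal and idler rows of columns 1 and 2 of $M$, and put
$Y=\sigma_zZ_{si}$. From $Z=M\sigma\eta M^T\eta\sigma$ we get
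$Y=2\sigma_zM_{ss}\sigma_zM_{is}^T\sigma_z$. By Eqs.~(\ref{norm}) and
(\ref{M}),
\begin{equation}
 Y_{\alpha\beta}=\bigl\langle(q+\alpha h_s)(p+\beta h_i)\bigr\rangle,\qquad
 \langle f\rangle\equiv\frac{g}{\sqrt{h_sh_i}}
 \sum_{j=1,2}\frac{f(q_j,p_j)}{P'(q_j)} .
 \label{Y}
\end{equation}
Let $\mu_u=(q_1-q_2)u_1u_2/2$ and $\mu_v=(q_1-q_2)v_1v_2/2$. Then
$\det M_{ss}=\mu_u$ and $\det M_{is}=-\mu_v$, so $\det Y=4\mu_u\mu_v$.

For the trace of $Z$, put $E=\sigma_zM_{ss}^T\sigma_zM_{ss}$. This is the
$ss$ block of the rank-two projector $M^{-1}(1+\sigma)M/2$, so
${\rm tr}\,Z=4({\rm tr}\,E-1)$. The relation $M^T\eta M=\eta$ gives
$E-1=\sigma_zM_{is}^T\sigma_zM_{is}$. Hence
${\rm tr}\,E-1=\det E-\det(E-1)=\mu_u^2-\mu_v^2$.

On the other hand, Eq.~(\ref{ZN}) gives $\det Y=c_+^2-c_-^2$ and
${\rm tr}\,Z=4c_+c_-$. These two numbers determine $(c_++ic_-)^2$, and the
common sign of $z_+$ and $z_-$ is free. We may thus take
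$c_\pm=\mu_u\pm\mu_v$. Comparing Eqs.~(\ref{ZN}) and (\ref{Y}) yields
\begin{align}
 c_\pm&=\tfrac12(q_1-q_2)(u_1u_2\pm v_1v_2),\nonumber\\
 a_+&=\frac{\langle qp+h_sh_i\rangle}{c_-},\quad
 b_+=\frac{\langle qp-h_sh_i\rangle}{c_-},\quad
 a_-=\frac{\langle h_sp+h_iq\rangle}{c_+},\quad
 b_-=\frac{\langle h_sp-h_iq\rangle}{c_+}.
 \label{const}
\end{align}
Here $c_+>c_->0$, because Eq.~(\ref{orth}) gives
$v_1v_2/(u_1u_2)=(q_1+q_2)/(q_3+q_4)<1$.

Finally we insert Eq.~(\ref{ZN}) into Eq.~(\ref{blocks}). The amplitudes
$V_{FF},V_{FB},V_{BF},V_{BB}$ are the $si$ elements of $t_F,r_R,r_L,t_B$.
Using $Z^{-N}=\sigma Z^N\sigma$ and
${\cal C}_\pm^2-{\cal A}_\pm^2+{\cal B}_\pm^2=1$, we arrive at
\begin{equation}
 \boxed{\;
 V^{\max}=\frac{1}{D_N}\begin{pmatrix}
 {\cal A}_+{\cal C}_-+{\cal A}_-{\cal C}_+ &
 {\cal B}_+{\cal C}_++{\cal B}_-{\cal C}_-\\
 {\cal B}_+{\cal C}_+-{\cal B}_-{\cal C}_- &
 {\cal A}_+{\cal C}_--{\cal A}_-{\cal C}_+
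 \end{pmatrix},\qquad
 D_N=1-{\cal B}_+^2-{\cal B}_-^2 .\;}
 \label{main}
\end{equation}

The formula for $D_N$ holds on all of $(0,g_c)$ and shows that $g_N$
exists. We have $D_N\to1$ as $g\to0$. As $g\to g_c$, $P'(q_1)$ tends to
zero while $q_1p_1$ tends to a value above $k_sk_i\ge h_sh_i$. The
numerator of $b_+$ then grows as $1/P'(q_1)$, whereas $c_+$ grows as
$P'(q_1)^{-1/2}$ and $c_-<c_+$. Thus $b_+$ and $c_+$ both diverge, and
$D_N\to-\infty$. The photon number belonging to $V^{\max}$ diverges as
$g\to g_N$. Indeed, $S$ contains the block $t_B$ with determinant $1/D_N$,
and the relations $S^\dagger\sigma S=S\sigma S^\dagger=\sigma$ give
${\rm tr}\,S^\dagger S=4+4(n_F+n_B)$.

We have proved the following. \emph{Under the conditions (\ref{model}) and
for $0<g<g_N$, every crystal with $N$ domains obeys
$|V_{\alpha\beta}|\le V^{\max}_{\alpha\beta}$, with $V^{\max}$ given by
Eqs.~(\ref{cheb}), (\ref{const}), and (\ref{main}). For all but countably
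many of these $g$, periodic crystals approach the four bounds
simultaneously. The matrix $V^{\max}$ then gives the exact suprema of
$n_F$, $n_B$, and the largest squeezing parameter. The bound on the total
emission diverges at $g_N$, and $g_N<g_c$.} The statement on squeezing
holds because an elementwise bound by a nonnegative matrix also bounds the
largest singular value. A division of the emission into surface and volume
parts depends on the basis, but this result does not: the attainable
emission is set by the number of surfaces, however much material lies
between them.

Our first example is a homogeneous slab, $N=1$. Its largest forward
amplitude is
\begin{equation}
 V^{\max}_{FF}=\frac{\langle(q+h_s)(p+h_i)\rangle}{1-b_+^2-b_-^2}.
 \label{slab}
\end{equation}
For $h_m=k_m$ and small $g$, we may put $q_{1,2}=\pm k_s$ in Eq.~(\ref{Y})
and obtain
\begin{equation}
 Y_{\alpha\beta}=\frac{g}{\sqrt{k_sk_i}\,(k_p-\alpha k_s-\beta k_i)}+O(g^3).
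 \label{weak}
\end{equation}
Equation (\ref{slab}) then reduces to the familiar yield of one coherence
length, in agreement with Eq.~(\ref{born}). At the other extreme, the
inequality $g_1<g_c$ shows that the two faces alone can produce
arbitrarily large emission. This is so even when they have no linear
reflectivity, and although no eigenwave grows between them.

Our second example is an index-matched crystal with many domains and
$k_s=k_i=k$. Put $\delta=\Delta k/k_p$, and let $N\to\infty$ at fixed
$G=Ng/(k\Delta k)$. The number $G$ is the usual gain of $N$ domains under
first-order quasi-phase matching \cite{Armstrong1962}. Equation
(\ref{weak}) and $c_\pm=1+O(g^2)$ give
\[
 Na_+\to\frac{G}{2-\delta},\qquad Na_-\to\frac{G(1-\delta)}{2-\delta},
 \qquad Nb_+\to G\delta,\qquad Nb_-\to0,
\]
and the powers $z_\pm^N$ become exponentials. With
$\kappa=\delta(2-\delta)$, $\varphi_+=G\sqrt{1-\kappa^2}/(2-\delta)$, and
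$\varphi_-=G(1-\delta)/(2-\delta)$, we find
\begin{equation}
 V^{\max}_{FF}\to
 \frac{(1-\kappa^2)^{-1/2}\sinh\varphi_+\cosh\varphi_-
 +\cosh\varphi_+\sinh\varphi_-}
 {1-\kappa^2(1-\kappa^2)^{-1}\sinh^2\varphi_+}.
\end{equation}
The two-wave law $\sinh G$ is recovered for $\delta\to0$ at fixed $G$. For
any $\delta>0$, however, the denominator vanishes at
\begin{equation}
 G_{\rm th}=\frac{2-\delta}{\sqrt{1-\kappa^2}}\,{\rm arcosh}\frac1\kappa
 \simeq2\ln\frac{k_p}{\Delta k},
 \label{thr}
\end{equation}
where the last form holds for $\delta\ll1$.

This is an oscillation threshold without mirrors. A counter-propagating
process acting alone oscillates when its accumulated coupling reaches
$\pi/2$ \cite{Harris1966}, and with $N$ domains this requires at least
$G=\pi/(2\delta)$. Its cooperation with the forward process reduces the
dependence on $1/\delta$ from linear to logarithmic. (Feedback from a
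backward nonlinear process was considered in a different setting in
Ref.~\cite{Conti1999}.)

Long domains are not needed when $1/\delta$ is an odd integer. The
ordinary length $l=\pi/\Delta k$ then makes $\Phi_n$ a multiple of the
identity up to $O(g^2)$, and the accumulated error $O(Ng^2)$ vanishes in
the limit. For $\delta=1/21$, Eq.~(\ref{thr}) gives $G_{\rm th}\approx6.0$,
compared with $\pi/(2\delta)\approx33$. The required pump intensity is
about 30 times lower. The walls must, however, be placed to a small
fraction of the pump wavelength in the crystal.

The results carry over to obliquely emitted $s$-polarized pairs inside the
escape cone, provided the pump is normally incident and the nonlinearity
does not mix polarizations. The wave numbers are then replaced by their
normal components, which preserves the conditions (\ref{model}). The bound
applies separately to each pair of frequencies, and the optimal length
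varies from pair to pair. As in any stationary theory, the crystal must be
below threshold for the other pairs too. The relations (\ref{wave}) to
(\ref{blocks}) apply to any lossless layered structure. The bound
(\ref{bound}) has not been proved for a reflected or pulsed pump, for
absorbing media, or for domains with different linear indices.

In summary, surface SPDC in a poled crystal has been solved to all orders
in a travelling pump. For normal dispersion, all multiple-scattering paths
between the surfaces can interfere constructively at once. This yields a
sharp closed-form limit on the emission and squeezing from $N$ domains,
which no aperiodic poling can exceed. It also fixes the pump strength at
which the surfaces alone make the attainable emission unbounded.

\end{document}
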